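\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\ls}{\lambda_{\mathrm{spec}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
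\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Analyticity for classical gasses beyond the spectral threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a classical gas with a repulsive, tempered pair potential has a unique Gibbs measure and an analytic pressure on an interval of activities extending strictly past the spectral threshold. This was known only below the threshold and for exponentially decaying potentials. For radial potentials in high dimension $d$ we reach activity $1.177^d/C_\phi$, which for hard spheres improves the best previous bound by a factor exponential in $d$. We also show that the constant $e$ in the bound $e/C_\phi$ of Michelen and Perkins is optimal in every dimension, by constructing repulsive potentials with a phase transition arbitrarily close to it.
\end{abstract}

\maketitle

\section{Introduction}

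A basic problem in the theory of classical gasses is to decide from the pair potential how large the activity can be before the gas undergoes a phase transition. For repulsive potentials the two strongest general criteria are quite different. One comes from a recursion for densities and depends on the total strength of the interaction. The other comes from a spectral gap and depends on the negative part of a Fourier transform. Here we show that the second criterion can always be exceeded, for hard spheres in high dimension by an exponential factor, and that the constant in the first is best possible.

\subsection{The model}

A \emph{repulsive} potential is an even measurable function $\phi:\R^d\to[0,\infty]$. Write $f=1-e^{-\phi}$ and $C_\phi=\int f$. The potential is \emph{tempered} if $C_\phi<\infty$. All potentials below are repulsive and tempered, with $C_\phi>0$. An \emph{activity function} is a bounded measurable function $\bl:\R^d\to\mathbb C$ vanishing outside a bounded set. Its partition function is
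\[
Z(\bl)=\sum_{k\ge0}\frac1{k!}\int_{(\R^d)^k}\prod_{i=1}^k\bl(x_i)\,e^{-U(x_1,\dots,x_k)}\,dx,\qquad U=\sum_{i<j}\phi(x_i-x_j).
\]
When $\bl\ge0$, the terms of this sum define a probability measure $\mu_{\bl}$ on finite configurations. The \emph{pressure} $p_\phi(\lam)$ is the limit of $|\Lam|^{-1}\log Z(\lam\one_\Lam)$ along growing cubes, and the \emph{density} is $\lam p_\phi'(\lam)$.

An \emph{infinite volume Gibbs measure} at activity $\lam$ is a point process whose law in each bounded set $Q$, given the configuration $Y$ outside $Q$, is $\mu_{\bl_Y}$ with $\bl_Y(x)=\lam\one_Q(x)\prod_{y\in Y}(1-f(x-y))$. At least one exists, and its $k$-point densities are at most $\lam^k$. See \cite{Der,Jan,Rue} for these facts.

\subsection{Main results}

The \emph{spectral threshold} of \cite{GJMPPS,KKO} is
\[
\ls=1/\kappa_\phi,\qquad\text{where}\quad \kappa_\phi=\sup_\xi\big(-\hat f(\xi)\big)\in[0,C_\phi].
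\]

\begin{theorem}\label{thmAll}
Let $\phi$ be any repulsive, tempered potential. If $\ls<\infty$, there is $\lam_*>\ls$ such that for $\lam\in[0,\lam_*)$ the pressure is analytic and the infinite volume Gibbs measure is unique. If $\ls=\infty$, the same holds with $\lam_*=\infty$.
\end{theorem}

The cluster expansion gives analyticity and uniqueness for $\lam<1/(eC_\phi)$ \cite{Gro,Rue}, and Meeron \cite{Mee} reached $1/C_\phi$. Michelen and Perkins obtained $e/C_\phi$ \cite{MP1}, and then $e/\Delta_\phi$ for a connective constant $\Delta_\phi<C_\phi$ \cite{MP2}. Kondratiev, Kuna and Ohlerich \cite{KKO} proved that birth--death dynamics has a spectral gap below $\ls$. From this G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller \cite{GJMPPS} recently deduced analyticity and uniqueness for $\lam<\ls$, assuming that $\phi$ decays exponentially. Theorem~\ref{thmAll} removes that assumption and shows that $\ls$ is never the true threshold when it is finite. It does not supersede \cite{MP1,MP2} for every potential, because $\ls$ can be close to $1/C_\phi$.

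For radial potentials in high dimension we obtain a quantitative result. Set
\[
\beta_*=\frac12\log\frac{2(2-\log2)}{e\log2}=0.1636\ldots,\qquad e^{\beta_*}=1.1777\ldots
\]

\begin{theorem}\label{thmRadial}
For every $\beta<\beta_*$ there is $d_0$ such that the following holds for $d\ge d_0$. For every radial, repulsive, tempered potential on $\R^d$ and every $\lam\in[0,e^{\beta d}/C_\phi]$, the pressure is analytic and the infinite volume Gibbs measure is unique.
\end{theorem}

Some hypothesis such as radial symmetry is necessary. Without one, the constant in \cite[Theorem 1]{MP1} cannot be increased at all.

\begin{theorem}\label{thmSharp}
For every $d\ge1$ and $\eps>0$ there exist
\begin{enumerate}
\item[(a)] a repulsive, tempered potential $\phi$ on $\R^d$ with more than one infinite volume Gibbs measure at some activity $\lam\le(e+\eps)/C_\phi$;
\item[(b)] a repulsive, tempered potential $\phi$ on $\R^d$ whose pressure is not analytic at some activity $\lam\le(e+\eps)/C_\phi$.
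\end{enumerate}
\end{theorem}

Continuum phase transitions have been proved, for example, with four-body forces \cite{LMP}, for a modified Kac potential \cite{HJLP}, for certain stable radial potentials \cite{OAI}, and for hard spheres in the hyperbolic plane \cite{BMP}. The potentials in Theorem~\ref{thmSharp} are purely repulsive and translation invariant, but the construction gives no control on their decay beyond integrability.

\subsubsection{Example: the hard sphere model}

Let $f$ be the indicator of the centered ball of volume $1$, so that $C_\phi=1$ and the packing density is $2^{-d}$ times the density. The best previous bound in each dimension $d\ge2$ is $\ls$ \cite{GJMPPS}. It is about $7.559$ for $d=2$, about $11.604$ for $d=3$, and $(\sqrt{e/2}+o(1))^d$ as $d\to\infty$, where $\sqrt{e/2}=1.1658\ldots$. Theorem~\ref{thmAll} improves each of these values, and Theorem~\ref{thmRadial} improves the base of the exponential.

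\begin{cor}\label{corHS}
Fix $\beta<\beta_*$ and let $d$ be large. The hard sphere model has a unique Gibbs measure and analytic pressure for $\lam\le e^{\beta d}$. The pressure is an analytic function of the density for packing densities up to $\beta d\,2^{-d}$.
\end{cor}

The corresponding constant for the density in \cite{GJMPPS} is $\log(2/\sqrt3)=0.1438\ldots$.

\subsection{Absence of zeros in the complex plane}

Analyticity will follow from an extension of \cite[Theorem 5]{MP1}.

\begin{theorem}\label{thmZeros}
Let $\phi$ and $\lam$ be as in Theorem~\ref{thmAll} or Theorem~\ref{thmRadial}. There is $\eps>0$ such that, for every region $\Lam$ and every activity function $\bl$ on $\Lam$ with values within $\eps$ of $[0,\lam]$,
\[
Z(\bl)\ne0\qquad\text{and}\qquad|\log Z(\bl)|\le2(\lam+1)|\Lam|.
\]
\end{theorem}

\subsection{Outline of techniques}

We start from the Bochner-type identity of \cite{BCDP,KKO}, written as a Helffer--Sj\"ostrand formula \cite{HS} for covariances. The operator in this formula has a nonnegative second-derivative term and a term involving $f$. The threshold $\ls$ arises by discarding the first and bounding the second by Plancherel's theorem.

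We keep the second-derivative term. For Theorem~\ref{thmAll}, it shows that a function which is nearly extremal for the Plancherel bound stays so when a particle is added. This forces the function to vary little between interacting points, whereas an extremal function must oscillate.

For Theorem~\ref{thmRadial} we prove a nonlinear substitute for the Plancherel bound: if $(u,f*u)$ is too negative, then $(|u|,f*|u|)$ is much larger in absolute value. The proof adapts the semigroup argument of Bakry and Ledoux for the Li--Yau inequality \cite{BL}; see \cite{CCG} for related estimates on entropic interpolations. We then control $(|u|,f*|u|)$ by the second-derivative term, revealing the particles gradually as in the localization schemes of \cite{CE,KVZ}.

To exclude zeros we use the continuous induction over activity functions from \cite{MP1}. In place of the contraction used there, we compare with a real Gibbs measure in a large ball, in the spirit of Dobrushin and Shlosman \cite{DS}. No rate of decay is needed.

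Theorem~\ref{thmSharp} combines the mean-field limit of Lebowitz and Penrose \cite{LP} with Israel's idea \cite{Isr} of finding long-range interactions with phase transitions by convexity.

\subsection{Future directions}

Theorem~\ref{thmAll} gives no useful value for $\lam_*/\ls$. A natural guess is that there is no phase transition below $e\ls$. This would contain the bounds of both \cite{MP1} and \cite{GJMPPS}, and by Theorem~\ref{thmSharp} the factor $e$ would be optimal. We have not been able to prove it.

We also do not claim that $\beta_*$ is optimal. A non-rigorous mean-field computation, with the activity concentrated near a sphere, suggests that estimates uniform over activity functions stop at $(3/2)^{d/2}/C_\phi$. Finally, Theorem~\ref{thmSharp} remains open for potentials of finite range.

\subsection{Notation}

A \emph{region} is a bounded measurable set. We write $B(x,R)$ for a ball, $f_x=f(x-\cdot)$, and $(\cdot,\cdot)$ for the inner product of $L^2(\R^d)$. Configurations are finite multisets $\eta$, and $\eta\pm x$ denotes adding or removing a point. Functions of $\eta$ are always assumed measurable and bounded by a polynomial in the number of points, uniformly in any spatial variables.

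\section{Covariances}

Fix an activity function $0\le\bl\le\lam$ on a region $\Lam$, and write $\mu=\mu_{\bl}$ and $\E$ for its expectation. Put
\[
r_x(\eta)=\bl(x)\prod_{y\in\eta}(1-f(x-y)),\qquad\rho(x)=\E r_x,\qquad D_xF(\eta)=F(\eta+x)-F(\eta).
\]
The definition of $\mu$ gives the Georgii--Nguyen--Zessin (GNZ) equation
\[
\E\sum_{x\in\eta}H(x,\eta-x)=\E\int r_x\,H(x,\eta)\,dx .
\]
It also gives $r_x\,d\mu=\rho(x)\,d\mu^x$, where $\mu^x=\mu_{\bl(1-f_x)}$. Expanding the weight of a marked configuration gives the following.

\begin{fact}\label{factThin}
Mark each point $z$ of $\eta\sim\mu$ independently with probability $\alpha(z)$. The unmarked points $\xi$ have law $\prod_{z\in\xi}(1-\alpha(z))\,Z(\alpha\,r(\xi))\,\mu(d\xi)$. Given $\xi$, the marked points have law $\mu_{\alpha r(\xi)}$.
\end{fact}

The generator of birth--death dynamics is
\[
\cL F(\eta)=\sum_{z\in\eta}\big(F(\eta-z)-F(\eta)\big)+\int r_yD_yF\,dy .
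\]
A \emph{field} is a family $g=(g_x)$ of real functions of $\eta$. Set $\langle g,g'\rangle=\E\int r_xg_xg'_x\,dx$ and $\|g\|^2=\langle g,g\rangle$. By GNZ, $-\E[F\cL\Psi]=\langle DF,D\Psi\rangle$. Let $\cL^x$ be the generator for $\mu^x$, whose birth rates are $r_y(\eta+x)$, and let $\cE^x$ be its Dirichlet form. Define
\[
(\cH g)_x=-\cL^xg_x+g_x+\int f(x-y)r_yg_y\,dy .
\]
Throughout we write $u_x=r_xg_x$. Then
\begin{equation}\label{eqForm}
\langle g,\cH g\rangle=\cD(g)+\|g\|^2+\E(u,f*u),
\end{equation}
where
\[
\cD(g)=\int\rho(x)\cE^x(g_x)\,dx=\E\iint r_z(\eta)\,r_x(\eta+z)\,(D_zg_x)^2\,dx\,dz .
\]

\begin{defn}
The potential is \emph{coercive at $\lam$}, with constant $\gamma>0$, if $\langle g,\cH g\rangle\ge\gamma\|g\|^2$ for all activity functions $0\le\bl\le\lam$ and all fields $g$.
\end{defn}

Since $(u,f*u)\ge-\kappa_\phi\|u\|_2^2$ and $\E\|u\|_2^2\le\lam\|g\|^2$, the potential is coercive at every $\lam<\ls$, with constant $1-\lam\kappa_\phi$. This is the argument of \cite{KKO}.

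\begin{lemma}\label{lemHS}
For every $\Theta$ there is a field $g$ such that $\cH g=D\Theta$ and $\Cov(F,\Theta)=\langle DF,g\rangle$ for all $F$. In particular, coercivity with constant $\gamma$ implies $\Var F\le\gamma^{-1}\|DF\|^2$.
\end{lemma}

\begin{proof}
Run the dynamics from $\eta$ until the first time $T$ at which it is empty, and let $\Psi(\eta)$ be the expectation of $\int_0^T(\Theta(\eta_s)-\E\Theta)\,ds$. The number of points is dominated by an $M/M/\infty$ queue with arrival rate $\lam|\Lam|$, so $\Psi$ is polynomially bounded. Conditioning on the first jump gives $-\cL\Psi=\Theta-\E\Theta$ for $\eta\ne\emptyset$. This also holds at $\emptyset$, because both sides have mean zero and $\mu(\emptyset)>0$.

Using $r_y(\eta+x)=(1-f(x-y))r_y(\eta)$, a direct expansion gives $-D\cL\Psi=\cH D\Psi$. So $g=D\Psi$ has both properties. Taking $\Theta=F$, we get $\gamma\|g\|^2\le\langle g,DF\rangle=\Var F$, and Cauchy--Schwarz gives the last claim.
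\end{proof}

The next lemma takes the place of exponential decay of correlations.

\begin{lemma}\label{lemLocal}
Suppose $\phi$ is coercive at $\lam$, and let $R>0$. There is a nonnegative $K\in L^1(\R^d)$ such that, for all $0\le\bl\le\lam$, all $v$, all real $F$ with $|D_xF|\le\one_{B(v,R)}(x)$, and all complex $\Theta$,
\[
|\Cov(F,\Theta)|^2\le\int K(x-v)\,\E\big[r_x|D_x\Theta|^2\big]\,dx .
\]
\end{lemma}

\begin{proof}
It suffices to treat real $\Theta$. Take $g$ from Lemma~\ref{lemHS}, and set $a(x)=\E r_xg_x^2$ and $b(x)=\E r_x(D_x\Theta)^2$. Let $\chi(x)=e^{-|x|/\ell}$ and $f_\ell(x)=f(x)\min(1,|x|/\ell)^2$, with $\ell$ so large that $\lam\|f_\ell\|_1\le\gamma/3$. Write $\chi_z=\chi(\cdot-z)$ and $m(z)=\|\chi_zg\|^2=(\chi^2*a)(z)$. Then
\[
\gamma m(z)\le\langle\chi_zg,\cH\chi_zg\rangle=\langle\chi_z^2g,D\Theta\rangle-\tfrac12\E\iint f(x-y)u_xu_y(\chi_z(x)-\chi_z(y))^2\,dx\,dy .
\]
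We have $\E|u_xu_y|\le\frac\lam2(a(x)+a(y))$ and
\[
f(x-y)(\chi_z(x)-\chi_z(y))^2\le f_\ell(x-y)\big(\chi_z(x)^2+\chi_z(y)^2\big).
\]
Hence
\[
\gamma m\le\frac\gamma2m+\frac1{2\gamma}\chi^2*b+\frac\lam2\big(\|f_\ell\|_1m+f_\ell*m\big).
\]
This gives $m\le\frac32\gamma^{-2}\chi^2*b+k*m$, where $k=\frac{3\lam}{2\gamma}f_\ell$ has $\|k\|_1\le\frac12$. Since $m$ is bounded, iteration yields $m\le\frac32\gamma^{-2}\sum_{n\ge0}k^{*n}*\chi^2*b$. Finally,
\[
\langle DF,g\rangle^2\le\lam|B(0,R)|\int_{B(v,R)}a\le\lam|B(0,R)|\,e^{2R/\ell}m(v).\qedhere
\]
\end{proof}

\section{Coercivity beyond the spectral threshold}

\subsection{General potentials}

\begin{prop}\label{propStrict}
If $\kappa=\kappa_\phi>0$, then $\phi$ is coercive at some $\lam>1/\kappa$.
\end{prop}

\begin{proof}
Let $1\le\lam\kappa\le2$. Implied constants depend only on $\phi$. Let $J$ be the operator $Ju=f*u+\kappa u$, so that $0\le J\le2C_\phi$ on $L^2(\R^d)$. By \eqref{eqForm},
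\[
\cR:=\langle g,\cH g\rangle+(\lam\kappa-1)\|g\|^2=\cD(g)+\E(u,Ju)+\kappa\,\E\int r_x(\lam-r_x)g_x^2\,dx ,
\]
and the three terms on the right are nonnegative. It suffices to prove $\|g\|^2=O(\cR)$, since we may then take $\lam\kappa-1$ small and positive. As $\E(u,f*u)\le\cR-\|g\|^2$, it is enough to show that
\begin{equation}\label{eqGoal}
\E(u,f*u)=\E\iint f(x-z)r_xr_zg_xg_z\,dx\,dz\ge-\tfrac12\|g\|^2-O(\cR).
\end{equation}
Put $\psi=f*u$ and $w=Ju$. Since $\psi_x+\lam\kappa g_x=w_x+\kappa(\lam-r_x)g_x$, we have
\begin{equation}\label{eqRes}
\E\|w\|_2^2=O(\cR),\qquad\E\int r_x(\psi_x+\lam\kappa g_x)^2\,dx=O(\cR).
\end{equation}
Choose $R$ so that $S=\{y:|y|\le R,\ f(y)\ge1/R\}$ satisfies $\int_{S^c}f\le\kappa/8$. We split the pairs $(x,z)$ in \eqref{eqGoal} into three classes.

First, the pairs with $x-z\notin S$ contribute at least $-\frac14\|g\|^2$.

Second, consider pairs with $x-z\in S$ for which $B(x,R)\cup B(z,R)$ contains at least $n$ points of $\eta$. Let $N_x$ be the number of points in $B(x,2R)$, so that $N_x,N_z\ge n$. By GNZ for $\mu^x$,
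\[
\E_{\mu^x}[N_xg_x^2]\le2\cE^x(g_x)+2\lam|B(0,2R)|\,\E_{\mu^x}g_x^2 .
\]
These pairs contribute at least $-\frac{\lam C_\phi}n\E\int r_xN_xg_x^2\,dx$. For a large $n$ depending only on $\phi$, this is at least $-\frac14\|g\|^2-\cD(g)$.

Call the remaining pairs \emph{good}. For these we use $g_xg_z\ge-\frac14(g_x-g_z)^2$. By \eqref{eqRes}, and since $f\ge1/R$ on $S$, it remains to prove
\begin{equation}\label{eqGood}
\E\iint_{\rm good}r_xr_z\big[f(x-z)(\psi_x-\psi_z)\big]^2\,dx\,dz=O(\cR).
\end{equation}
Let $h^z_y=r_y(\eta+z)D_zg_y$. Then $u_y(\eta+z)=(1-f(y-z))u_y+h^z_y$, and therefore
\begin{align*}
E(x,z)&:=w_x(\eta+z)-(1-f(x-z))w_x-(Jh^z)_x\\
&\phantom{:}=f(x-z)\psi_x-\int f(x-y)u_yf(y-z)\,dy .
\end{align*}
The last integral is symmetric in $x$ and $z$, so $f(x-z)(\psi_x-\psi_z)=E(x,z)-E(z,x)$.

Square each of the three terms in the definition of $E$, and integrate against $r_xr_z\le\lam r_z$ over good pairs. The first gives at most $\lam n\,\E\|w\|_2^2$, by GNZ. The second gives at most $\lam^2|B(0,R)|\,\E\|w\|_2^2$. The third gives at most $4\lam C_\phi^2\,\E\int r_z\|h^z\|_2^2\,dz\le4\lam^2C_\phi^2\,\cD(g)$. This proves \eqref{eqGood}.
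\end{proof}

\subsection{A criterion in high dimension}

In this subsection $d$ is larger than an absolute constant and $\lam C_\phi\le1.2^d$. The sharp Young inequality \cite{Bec,BrL} states that
\[
(a,f*a')\le(\sqrt3/2)^d\|a\|_{3/2}\|f\|_{3/2}\|a'\|_{3/2}.
\]
Since $0\le f\le1$ and $1.2^{2/3}\sqrt3/2<0.98$, it gives
\begin{equation}\label{eqYoung}
(a,f*a')\le0.98^d\big(\|a\|_1\|a'\|_1\big)^{2/3}\qquad\text{whenever }0\le a,a'\le\lam .
\end{equation}
Keeping only the $d$-point term of $Z$ and using $e^{-U}\ge1-\sum_{i<j}f(x_i-x_j)$, we deduce that
\begin{equation}\label{eqZbig}
Z(a)\ge\tfrac12\,3^d\qquad\text{if }0\le a\le\lam\text{ and }\|a\|_1\ge3d .
\end{equation}

\begin{lemma}\label{lemHardy}
If $\phi$ is coercive at $\lam/2$ with constant $\frac12$, then for all $0\le\bl\le\lam$ and all fields $g$,
\[
\E(|u|,f*|u|)\le80d^3\big(\|g\|^2+\cD(g)\big).
\]
\end{lemma}

\begin{proof}
Define
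\[
V_{xy}=\int f(y-z)r_z(\eta+x)\,dz,\qquad W_x=\int f(x-y)\,r_y\,\frac{3d+V_{xy}}{3d+V_{yx}}\,dy .
\]
The fraction is at most $1+\lam C_\phi$, so $W_x\le2^d$. It is inverted when $x$ and $y$ are exchanged, so the arithmetic--geometric mean inequality gives
\begin{equation}\label{eqW}
\E(|u|,f*|u|)\le\int\rho(x)\,\E_{\mu^x}[W_xg_x^2]\,dx .
\end{equation}

We first claim that for every $\eta$,
\begin{equation}\label{eqThree}
\int\frac{f(x-y)r_y}{3d+V_{yx}}\,dy\le3 .
\end{equation}
Let $a=f_xr$ and $V=\|a\|_1$, so that $V_{yx}=V-(f*a)(y)$. The set where $f*a\le V/2$ contributes at most $2$. Let $a'$ be the restriction of $a$ to the complement of this set. By \eqref{eqYoung}, $\frac12V\|a'\|_1\le0.98^d(V\|a'\|_1)^{2/3}$. Hence $\|a'\|_1^2\le V\|a'\|_1\le1$, which proves \eqref{eqThree}.

Now fix $x$, sample $\eta$ from $\mu^x$, and let $\E$ refer to this law for the rest of the proof. Give the points independent uniform labels in $[0,1]$, and let $\cF_t$ reveal the points with label above $t$. By Fact~\ref{factThin}, given $\cF_t$ the hidden points $\eta'$ form a Gibbs process with activity at most $t\lam$ and birth rates $tr_z(\eta+x)$. Applying Fact~\ref{factThin} to this process with $\alpha=f_y$ gives
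\[
\E\Big[\prod_{z\in\eta'}(1-f(y-z))\cdot Z\big(tf_y\,r(\eta+x)\big)\,\Big|\,\cF_t\Big]=1 .
\]
The activity inside $Z$ has total mass $tV_{xy}$. So by \eqref{eqZbig},
\[
\E\big[r_y\one\{tV_{xy}>3d\}\mid\cF_t\big]\le2\lam\,3^{-d}.
\]
The points $y$ with $tV_{xy}>3d$ therefore contribute at most $1$ to $\E[W_x\mid\cF_t]$. By \eqref{eqThree}, the other points contribute at most $18d/t$. Thus
\[
\E[W_x\mid\cF_t]\le19d/t .
\]

Let $M_j=\E[g_x\mid\cF_{2^{-j}}]$ for $1\le j\le d$. Lemma~\ref{lemHS}, applied to the hidden points, gives $\E(g_x-M_j)^2\le2^{1-j}\cE^x(g_x)$. The same bound holds for $\E(M_{j+1}-M_j)^2$. Consequently
\begin{gather*}
\E W_xM_1^2\le38d\,\E g_x^2,\qquad\E W_x(M_{j+1}-M_j)^2\le76d\,\cE^x(g_x),\\
\E W_x(g_x-M_d)^2\le2\cE^x(g_x).
\end{gather*}
Cauchy--Schwarz over these $d+1$ pieces of $g_x$ gives $\E W_xg_x^2\le80d^3(\E g_x^2+\cE^x(g_x))$. Now use \eqref{eqW}.
\end{proof}

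\begin{prop}\label{propCrit}
Suppose that $d$ is large, that $\lam C_\phi\le1.2^d$, and that every bounded, compactly supported real function $u$ satisfies
\begin{equation}\label{eqCrit}
(u,f*u)\ge-\frac1{4\lam}\|u\|_2^2-d^{-4}(|u|,f*|u|).
\end{equation}
Then $\phi$ is coercive at $\lam$ with constant $\frac12$.
\end{prop}

\begin{proof}
The hypotheses persist when $\lam$ decreases, and the conclusion holds when $\lam C_\phi\le\frac12$. By induction on the number of halvings needed to reach this range, we may assume the conclusion at $\lam/2$. Then \eqref{eqForm} and Lemma~\ref{lemHardy} give
\[
\langle g,\cH g\rangle\ge\cD(g)+\tfrac34\|g\|^2-\tfrac{80}d\big(\|g\|^2+\cD(g)\big)\ge\tfrac12\|g\|^2.\qedhere
\]
\end{proof}

\subsection{Radial potentials}

We verify \eqref{eqCrit} using an inequality for the heat semigroup $P_t=e^{t\Delta}$. Put $I(s)=\artanh s-s/2$, an increasing function on $[0,1)$, and let $\tau=\log(e/2)$. Then $\beta_*=I(\tau)$.

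\begin{lemma}\label{lemHeat}
Let $G\ge0$ be bounded and compactly supported, with $\|G\|_2=1$. Fix $t>0$, and set
\[
A(t)=(G,P_tG),\qquad\Omega=-A'(t)/A(t),\qquad s=2t\Omega/d .
\]
Then $s<1$ and $A(t)\le e^{-dI(s)}$.
\end{lemma}

Jensen's inequality alone gives $A(t)\le e^{-ds/2}$. The gain $I(s)-s/2$ comes from the positivity of $G$.

\begin{proof}
Write $G_\theta=P_\theta G$. For $0<\theta<t$, consider the probability density $\pi_\theta=G_\theta G_{t-\theta}/A(t)$, and let $y(\theta)=\int|\nabla\log G_\theta|^2\pi_\theta$. The function $G_\theta$ has Gaussian decay, and $\log G_\theta$ and its derivatives grow at most polynomially, so we may integrate by parts freely. We have
\begin{align*}
(\partial_\theta-\Delta)(G_\theta\log G_\theta)&=-G_\theta|\nabla\log G_\theta|^2,\\
(\partial_\theta-\Delta)(G_\theta|\nabla\log G_\theta|^2)&=-2G_\theta\|\nabla^2\log G_\theta\|_{\rm HS}^2 .
\end{align*}
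Integrate both identities against $G_{t-\theta}/A(t)$. The first, with $\pi_\theta=\pi_{t-\theta}$ and Jensen's inequality, gives
\begin{equation}\label{eqAction}
\int_\eps^{t-\eps}y=\int\pi_\eps\log\frac{G_\eps}{G_{t-\eps}}\le\log\frac{\|G_\eps\|_2^2}{A(t)}\le-\log A(t).
\end{equation}
The second gives
\[
y'\le-\frac2d\Big(\int\pi_\theta\,\Delta\log G_\theta\Big)^2=-\frac2d(y+\Omega)^2 .
\]
Moreover $\int\pi_\theta\,\nabla\log G_\theta\cdot\nabla\log G_{t-\theta}=\Omega$. Hence $y(t/2)=\Omega$ and $y(\theta)y(t-\theta)\ge\Omega^2$.

For $0<\theta<t/2$ put $x=4\Omega(t/2-\theta)/d$, which ranges over $(0,s)$. Integrating $(1/(y+\Omega))'\ge2/d$ from $\theta$ to $t/2$ shows that $x<1$ and $y(\theta)\ge\Omega\frac{1+x}{1-x}$. The function $y+\Omega^2/y$ is increasing for $y\ge\Omega$, so
\[
y(\theta)+y(t-\theta)\ge2\Omega\,\frac{1+x^2}{1-x^2}.
\]
By \eqref{eqAction}, $-\log A(t)\ge\frac d2\int_0^s\frac{1+x^2}{1-x^2}\,dx$. This forces $s<1$, and the right side equals $dI(s)$.
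\end{proof}

\begin{prop}\label{propSphere}
Fix $\beta<\beta_*$ and let $d$ be large in terms of $\beta$. If $\sigma$ is the uniform probability measure on a sphere centered at $0$ in $\R^d$, then every bounded, compactly supported real function $u$ satisfies
\[
(u,\sigma*u)\ge-e^{-\beta d}\|u\|_2^2-d^{-4}(|u|,\sigma*|u|).
\]
\end{prop}

\begin{proof}
By scaling, assume that the sphere has radius $1$ and that $\|u\|_2=1$. Let $\nu=d/2-1$ and $t_1=\tau/\nu$. At frequencies of length $\omega$, the Fourier transform of $\sigma$ equals $j(\omega)=\Gamma(\nu+1)(2/\omega)^\nu J_\nu(\omega)$. We use four classical facts \cite{Wat}: $|J_\nu|\le1$; the positive zeros $z_k$ of $J_\nu$ exceed $\nu$; $j(\omega)=\prod_k(1-\omega^2/z_k^2)$; and $\nu^{1/3}J_\nu(\nu)$ has a positive limit.

The product formula shows that $\log j$ is a concave function of $\omega^2$ on $[0,\nu^2]$. Stirling's formula gives $j(\nu)\ge e^{-\tau\nu}$. Hence
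\begin{equation}\label{eqLow}
j(\omega)\ge e^{-t_1\omega^2}\qquad(\omega\le\nu).
\end{equation}
Stirling's formula also gives $|j(x\nu)|\le\nu e^{-\tau\nu}x^{-\nu}$. Now $\log x\ge\tau(x^2-1)$ on $[1,1.1]$, and $\tau+\log1.1>0.4$. So
\begin{equation}\label{eqHigh}
|j(\omega)|\le\nu e^{-t_1\omega^2}+e^{-0.4\nu}\qquad(\omega\ge\nu).
\end{equation}

Choose $0<s_0<s_1<\tau$ with $I(s_0)>\beta$, and put $t_0=s_1/\nu$ and $\eps=\tau-s_1$. For $\omega\ge\nu$ we have $e^{-t_1\omega^2}\le e^{-\eps\nu}e^{-t_0\omega^2}$. Let $G=|u|$, define $A$ as in Lemma~\ref{lemHeat}, and set $E=\nu e^{-\eps\nu}A(t_0)$. Since $(u,P_{t_0}u)\le A(t_0)$, Plancherel's theorem with \eqref{eqLow} and \eqref{eqHigh} gives
\begin{equation}\label{eqTwo}
(u,\sigma*u)\ge-E-e^{-0.4\nu},\qquad(G,\sigma*G)\ge A(t_1)-2E-e^{-0.4\nu}.
\end{equation}
Note that $e^{-0.4\nu}=o(e^{-\beta d})$. Let $\Omega$ and $s$ be as in Lemma~\ref{lemHeat} at time $t_0$.

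If $s\ge s_0$, that lemma gives $E\le e^{-dI(s_0)}=o(e^{-\beta d})$, and the first inequality in \eqref{eqTwo} finishes the proof.

If $s<s_0$, then $(t_1-t_0)\Omega\le\eps(\nu+1)s_0/s_1$. Since $A$ is log-convex, $A(t_0)\le A(t_1)e^{(t_1-t_0)\Omega}$. So $E/A(t_1)$ is exponentially small in $d$, and in particular $E\le\frac12d^{-4}A(t_1)$. The second inequality in \eqref{eqTwo} now gives $E\le d^{-4}\big((G,\sigma*G)+e^{-0.4\nu}\big)$. Substitute this into the first.
\end{proof}

\section{Zero freeness}

The activity functions in Theorem~\ref{thmZeros} can be treated using coercivity alone.

\begin{theorem}\label{thmTransfer}
If $\phi$ is coercive at $\lam$, then the conclusion of Theorem~\ref{thmZeros} holds for $\lam$.
\end{theorem}

\begin{proof}
Fix $\Lam$. Call $(\bl,\bl_0)$ an \emph{$\eps$-pair} if both functions vanish off $\Lam$, $0\le\bl_0\le\lam$ and $|\bl-\bl_0|\le\eps$. Multiplying both by a function $\alpha:\R^d\to[0,1]$ gives another $\eps$-pair. Put
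\[
\Xi(\bl,v)=Z(\bl(1-f_v))/Z(\bl),
\]
and note that $\Xi(\bl_0,v)\in[0,1]$. Let $P(\eps,\delta)$ be the statement that every $\eps$-pair satisfies $Z(\bl)\ne0$ and $|\Xi(\bl,v)-\Xi(\bl_0,v)|\le\delta$ for all $v$. We will choose $R$, $L\ge R$, $\delta\le1$ and $\eps_0\le\delta/2$, in this order and independently of $\Lam$, so that
\begin{equation}\label{eqBoot}
P(\eps,\delta)\implies P(\eps,\delta/2)\qquad\text{for all }\eps\le\eps_0 .
\end{equation}

Assume $P(\eps,\delta)$. The functions $\bl$ that occur in $\eps$-pairs form a convex set, so $\log Z$ has a continuous branch on it which vanishes at $0$. Along a segment $\bl_s$ in this set, $\frac d{ds}\log Z(\bl_s)=\int\dot\bl_s(x)\,\Xi(\bl_s,x)\,dx$. This has two consequences. First,
\begin{equation}\label{eqLogZ}
|\log Z(\bl)|\le2(\lam+1)|\Lam| .
\end{equation}
Second, fix an $\eps$-pair, and put $\Gamma(\alpha)=\log Z(\alpha\bl)-\log Z(\alpha\bl_0)$ and $\delta'=(\lam+1)\delta$. Since $2\eps+\lam\delta\le\delta'$, for all $\alpha,\alpha'$ with values in $[0,1]$ we have
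\begin{equation}\label{eqDamp}
|\Gamma(\alpha\alpha')-\Gamma(\alpha)|\le\delta'\int(1-\alpha').
\end{equation}

Fix $v$, and let $B=B(v,R)$ and $Q=B(v,L)$. With $\alpha_1=1-f_v\one_B$ and $\alpha_2=1-f_v\one_{B^c}$,
\begin{equation}\label{eqFactor}
\Xi(\bl,v)=\frac{Z(\alpha_1\bl)}{Z(\bl)}\cdot\frac{Z(\alpha_1\alpha_2\bl)}{Z(\alpha_1\bl)} .
\end{equation}
At $\bl_0$ both factors lie in $[0,1]$. Choose $R$ with $(\lam+1)\int_{|x|>R}f\le1/20$. By \eqref{eqDamp}, the second factor is within $\delta/10$ of its value at $\bl_0$.

For the first factor, let $\xi=\eta\cap Q$ and define
\[
F=\prod_{x\in\xi}\alpha_1(x),\qquad\alpha_\xi=\one_{Q^c}\prod_{x\in\xi}(1-f_x),\qquad\Theta=\Gamma(\alpha_\xi)-\Gamma(\alpha_\emptyset).
\]
Let $T_L(x)=\int_{|y|>L}f(x-y)\,dy$. By \eqref{eqDamp}, $|D_x\Theta|\le\delta'T_L(x-v)$, and so $|\Theta|\le\delta'C_\phi|\xi|$. Integrating out the points outside $Q$ gives
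\[
\frac{Z(\alpha_1\bl)}{e^{\Gamma(\alpha_\emptyset)}Z(\bl_0)}=\sum_{k\ge0}\frac1{k!}\int_{Q^k}F\,e^{\Theta}\prod_{x\in\xi}\bl(x)\;e^{-U(\xi)}\,\frac{Z(\alpha_\xi\bl_0)}{Z(\bl_0)}\,d\xi .
\]
The last ratio lies in $[0,1]$. Replacing $\bl(x)$ by $\bl_0(x)$ in the product therefore changes the sum by $O_L(\eps)$, where the constant depends only on $L$, $\phi$ and $\lam$. The resulting sum is $\E[Fe^\Theta]$ under $\mu_{\bl_0}$. The same holds for $Z(\bl)$, with $1$ in place of $F$. Under $\mu_{\bl_0}$ the probability that $|\xi|=k$ is at most $(\lam|Q|)^k/k!$, so we may expand $e^\Theta$. For $\delta$ small in terms of $L$ this gives
\[
\frac{Z(\alpha_1\bl)}{Z(\bl)}=\frac{\E[Fe^\Theta]+O_L(\eps)}{\E[e^\Theta]+O_L(\eps)}=\frac{Z(\alpha_1\bl_0)}{Z(\bl_0)}+\Cov(F,\Theta)+O_L(\delta^2+\eps).
\]
By Lemma~\ref{lemLocal}, $|\Cov(F,\Theta)|^2\le\lam(\delta')^2\int KT_L^2$. The integral tends to $0$ as $L\to\infty$, by dominated convergence. Choose $L$ so that the covariance is at most $\delta/10$ in modulus. Then choose $\delta$ and $\eps_0$ so that the error term is at most $\delta/10$. The first factor in \eqref{eqFactor} is now within $\delta/5$ of its value at $\bl_0$, and \eqref{eqBoot} follows.

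Finally, $Z$ is Lipschitz in the supremum norm on bounded sets of activity functions on $\Lam$, and \eqref{eqLogZ} bounds $|Z|$ from below. So there is $\eps'>0$, depending on $\Lam$ but not on $\eps\le\eps_0$, such that $P(\eps,\delta/2)$ implies $P(\eps+\eps',\delta)$. The statement $P(0,\delta)$ is trivial, so \eqref{eqBoot} gives $P(\eps_0,\delta)$ after finitely many steps. Now \eqref{eqLogZ} proves the theorem, on taking $\bl_0(x)$ to be the point of $[0,\lam]$ nearest to $\bl(x)$.
\end{proof}

\section{Proof of Theorems~\ref{thmAll}, \ref{thmRadial} and \ref{thmZeros}, and Corollary~\ref{corHS}}

\begin{lemma}\label{lemUnique}
If $\phi$ is coercive at $\lam$, then the infinite volume Gibbs measure at activity $\lam$ is unique.
\end{lemma}

\begin{proof}
Let $0\le F\le1$ depend only on the points in $B(0,R)$. Let $Q=B(0,L)$ with $L>R$, and let $Y$ be a configuration outside $Q$. Interpolate by $\bl_s=(1-s)\bl_Y+s\lam\one_Q$. Then $\frac d{ds}\mu_{\bl_s}(F)$ is the covariance of $F$ with $\Theta=\sum_{x\in\eta}(\lam-\bl_Y(x))/\bl_s(x)$. For $x\in Q$ we have $r_x(D_x\Theta)^2\le(\lam-\bl_Y(x))/s$. So Lemma~\ref{lemLocal} gives
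\[
|\mu_{\bl_Y}(F)-\mu_{\lam\one_Q}(F)|\le2\Big(\int_QK(x)(\lam-\bl_Y(x))\,dx\Big)^{1/2}.
\]
Now average over $Y$ under any Gibbs measure $\mu$. The mean of $\lam-\bl_Y(x)\le\lam\sum_{y\in Y}f(x-y)$ is at most $\lam^2T_L(x)$, and $\int KT_L\to0$. Hence $\mu(F)=\lim_{L\to\infty}\mu_{\lam\one_Q}(F)$, which does not depend on $\mu$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmAll}, \ref{thmRadial} and \ref{thmZeros}]
Coercivity at an activity implies coercivity at all smaller ones. In the setting of Theorem~\ref{thmAll}, coercivity is given by Proposition~\ref{propStrict} when $\kappa_\phi>0$, and holds at every activity when $\kappa_\phi=0$.

For Theorem~\ref{thmRadial}, fix $\beta<\beta'<\beta_*$. The measure $f(x)\,dx/C_\phi$ is a mixture of uniform measures on spheres. Averaging Proposition~\ref{propSphere} with exponent $\beta'$ therefore gives \eqref{eqCrit} for $\lam=e^{\beta d}/C_\phi$ and $d$ large. Since $e^{\beta}<1.2$, Proposition~\ref{propCrit} gives coercivity.

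Theorem~\ref{thmTransfer} now gives Theorem~\ref{thmZeros}, and Lemma~\ref{lemUnique} gives uniqueness. The finite volume pressures are analytic and uniformly bounded in a complex neighborhood of $[0,\lam]$, and they converge on $[0,\lam]$. By Vitali's theorem their limit is analytic.
\end{proof}

The lower bound on the density in the next proof follows the method of Jenssen, Joos and Perkins \cite{JJP}.

\begin{proof}[Proof of Corollary~\ref{corHS}]
The first claim is a case of Theorem~\ref{thmRadial}. For the second, Ginibre's lower bound on the compressibility \cite{Gin} shows that the density has positive derivative on $[0,e^{\beta d}]$. The inverse function theorem then applies, as in the proof of \cite[Theorem 2]{MP1}. Since $\beta\in(0,\beta_*)$ is arbitrary, it remains to show that the density at $\lam=e^{\beta d}$ is at least $(\beta-o(1))d$.

Take $\bl=\lam\one_\Lam$ for a cube $\Lam$, fix $y\in\Lam$, and apply Fact~\ref{factThin} with $\alpha=f_y$. Let $a=f_yr(\xi)$ and $V=\|a\|_1$, and let $N(a)$ be the mean number of points under $\mu_a$. Computing the probability of no marks and the mean number of marks gives
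\[
\rho(y)/\lam=\E[1/Z(a)]\ge\E e^{-V},\qquad(f*\rho)(y)=\E N(a).
\]
By GNZ and \eqref{eqYoung}, $N(a)\ge V-(a,f*a)\ge V-0.98^dV^{4/3}$. Also $N(sa)$ is increasing in $s$. Hence $N(a)\ge(1-o(1))\min(V,d)$.

Now use $e^{-V}\ge e^{-\min(V,d)}-e^{-d}$, and apply Jensen's inequality in $\xi$ and then in $y$. The average density $\bar\rho$ in $\Lam$ satisfies
\[
\bar\rho\,e^{-\beta d}\ge e^{-(1+o(1))\bar\rho}-e^{-d}.
\]
Thus $\bar\rho\ge(\beta-o(1))d$, uniformly in $\Lam$. By convexity of the pressure in $\log\lam$, this bound passes to infinite volume.
\end{proof}

\section{Proof of Theorem~\ref{thmSharp}}

Fix $\lam=e+\eps$, and define $b>1$ by $be^b=\lam$. Fix $\theta>0$ with $1-4\theta>1/b$. Let $\cK$ be the set of even functions $\phi\ge0$ with $\|\phi\|_1\le1$ that vanish unless the first coordinate is within $\theta$ of $\Z+\frac12$. Since $C_\phi\le1$ on $\cK$, it suffices to find transitions at activities at most $\lam$.

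Write $p(\phi,h)=p_\phi(e^h)$. This function is jointly convex, by H\"older's inequality. For $h\le\log\lam$, the bounds on the one- and two-point densities show that it is Lipschitz in $h$ and that
\begin{equation}\label{eqLip}
|p(\phi,h)-p(\phi',h)|\le\tfrac12\lam^2\|\phi-\phi'\|_1 .
\end{equation}
Define
\[
h(\phi)=\log\lam-b(1-\|\phi\|_1),\qquad\Phi(\phi)=p(\phi,h(\phi))+\tfrac12b^2(1-\|\phi\|_1).
\]
The norm is affine on $\cK$, so $\Phi$ is convex and Lipschitz there. Also $\Phi(0)=b+b^2/2$.

The idea is that in a gas without long-range order, adding a weak and distant repulsion cannot increase $\Phi$ to first order. A density wave, however, forces $\Phi$ to increase.

\begin{lemma}\label{lemWave}
There is $\zeta>0$ such that $\Phi(\phi)\ge\Phi(0)+2\zeta$ for all $\phi\in\cK$ with $\|\phi\|_1=1$.
\end{lemma}

\begin{proof}
Let $n(x)=b+m$ if the fractional part of $x_1$ is below $\frac12$, and let $n(x)=b-m$ otherwise. Jensen's inequality for the Poisson process of intensity $n$ gives
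\[
\log Z(\lam\one_\Lam)\ge\int_\Lam n\Big(1+\log\frac\lam n\Big)-\frac12\iint_{\Lam^2}\phi(x-y)n(x)n(y)\,dx\,dy .
\]
The first integrand has average $b+b^2-m^2/(2b)+O(m^4)$. If $\phi(z)>0$, the average of $n(x)n(x+z)$ over $x$ is at most $b^2-(1-4\theta)m^2$. Hence
\[
\Phi(\phi)\ge\Phi(0)+\tfrac12(1-4\theta-1/b)m^2-O(m^4).
\]
Take $m$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}(a)]
Order the set $\{\phi\in\cK:\Phi(\phi)\le\Phi(0)+\zeta\|\phi\|_1\}$ pointwise almost everywhere. By monotone convergence and the continuity of $\Phi$, every chain has an upper bound in this set. Let $\phi$ be a maximal element. Lemma~\ref{lemWave} shows that $\|\phi\|_1<1$. By maximality,
\begin{equation}\label{eqMax}
\Phi(\phi+t\psi)\ge\Phi(\phi)+\zeta t\qquad\text{for }\psi\in\cK,\ \|\psi\|_1=1\text{ and small }t>0 .
\end{equation}
Suppose that $\phi$ has a unique Gibbs measure $\mu$ at activity $e^{h(\phi)}\le\lam$. Then $\mu$ is translation invariant. Let $\rho_1$ and $\rho_2$ be its one- and two-point densities. We claim that for bounded, compactly supported $\psi$ as in \eqref{eqMax},
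\begin{equation}\label{eqTangent}
b\rho_1-\tfrac12\int\psi(y)\rho_2(0,y)\,dy\ge\tfrac12b^2+\zeta .
\end{equation}

To see this, let $\rho^t_1,\rho^t_2$ be the densities for the potential $\phi+t\psi$ at activity $e^{h(\phi)+tb}$ in a large cube. The logarithm of the partition function is convex in $t$, and its derivative is the integral over $x$ of
\[
b\rho^t_1(x)-\tfrac12\int\psi(y)\rho^t_2(x,x+y)\,dy .
\]
So by \eqref{eqMax}, if the cube is large enough, this bounded function has integral at least $\frac12b^2+\zeta-t$ over some unit cube at distance at least $1/t$ from the boundary. Translate that unit cube to the origin and let $t\to0$.

All $k$-point densities are at most $\lam^k$. Hence along a subsequence the measures converge locally and the densities converge weak-$*$ \cite[Appendix B]{Jan}. Replacing the potential in the birth rate by $\phi\one_{B(0,R)}$ changes that rate by at most $\lam^2(t+\int_{|z|>R}f)$ in mean, so the GNZ equations pass to the limit. These equations characterize Gibbs measures \cite{Der}. The limit is therefore $\mu$, which proves \eqref{eqTangent}.

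Let $A$ be the centered cube of side $\theta$, and put $\chi=\one_A/|A|$ and $z_k=(k+\frac12,0,\dots,0)$. Take $\psi$ to be the average of the translates of $\chi*\chi$ by $z_k$ and $-z_k$. The integral in \eqref{eqTangent} is then $\E[N_AN_{A+z_k}]/|A|^2$, where $N_A$ counts the points in $A$. A unique Gibbs measure is extremal, hence tail trivial \cite[Chapter 7]{Geo}, so this tends to $\rho_1^2$ as $k\to\infty$. Now \eqref{eqTangent} gives $-\frac12(b-\rho_1)^2\ge\zeta$, a contradiction.
\end{proof}

For part (b) we add repulsion that is spread out more and more thinly. We first identify its effect at low activity.

\begin{lemma}\label{lemKac}
Let $\phi,\ \phi+\psi_k\in\cK$, where $\psi_k\ge0$, $\|\psi_k\|_1=a>0$ and $\|\psi_k\|_\infty\to0$. Suppose that $p(\phi,\cdot)$ is analytic on $(-\infty,\log\lam]$. Then
\[
\tilde q(h)=\min_{s\ge0}\big\{p(\phi,h-as)+\tfrac12as^2\big\}
\]
is analytic on the same interval, and $p(\phi+\psi_k,h)\to\tilde q(h)$ for $h<-1$.
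\end{lemma}

\begin{proof}
The minimizer solves $s=\partial_hp(\phi,h-as)$ and equals $\tilde q'(h)$. Since $p$ is convex, the implicit function theorem shows that $\tilde q$ is analytic.

The Mayer series of all these pressures converge, with locally uniform bounds, in the disk $|z|<1/e$, where $z=e^h$ \cite{Rue}. It therefore suffices to compare coefficients. By Mayer's theorem \cite{UF}, the density $s$ is determined as a formal power series in $z$ by
\[
z=s\exp\Big(-\sum_{j\ge1}c_js^j\Big).
\]
Here $c_1=-\int f$. For $j\ge2$, $j!\,c_j$ is the sum over $2$-connected graphs on $j+1$ labeled vertices of the integral of $\prod_{\rm edges}(-f)$, with one vertex fixed.

Adding $\psi_k$ replaces $f$ by $f+f_k$, where $f_k\ge0$, $\|f_k\|_\infty\to0$ and $\int f_k\to a$. In a $2$-connected graph, each edge is avoided by some spanning tree. So any term with $f_k$ on an edge is $O(\|f_k\|_\infty)$. Thus $c_j$ is unchanged in the limit for $j\ge2$, while $c_1$ becomes $c_1-a$. The limiting equation is the equation for $\phi$ with $z$ replaced by $ze^{-as}$, and this is the equation satisfied by $\tilde q'$. Since the pressures and $\tilde q$ all tend to $0$ as $h\to-\infty$, the lemma follows.
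\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}(b)]
Suppose that $p(\phi,\cdot)$ is analytic on $(-\infty,\log\lam]$ for every $\phi\in\cK$. Let $H=[-2,\log\lam]$. Let $\cA_n$ be the set of functions on $H$ that extend holomorphically, with modulus at most $n$, to the $1/n$-neighborhood of $H$. By Montel's theorem each $\cA_n$ is closed in the supremum norm. Their union is the set of analytic functions on $H$. We construct $\phi\in\cK$ whose pressure lies in no $\cA_n$.

For $0\le a\le1-\|\phi\|_1$ define
\[
\Phi_\phi(a)=\lim_{\delta\downarrow0}\,\inf\big\{\Phi(\phi+\psi):\psi\in\cK,\ \|\psi\|_1=a,\ \|\psi\|_\infty\le\delta\big\}.
\]
This is convex in $a$, and $\Phi_\phi(0)=\Phi(\phi)$. Call $(\phi,a)$ \emph{unstable} if $0<a<1-\|\phi\|_1$ and $\Phi_\phi(a)>\Phi(\phi)$. By Lemma~\ref{lemWave} and the Lipschitz property of $\Phi$, the pair $(0,a_0)$ is unstable for some $a_0$ close to $1$.

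Let $(\phi,a)$ be unstable, and fix $n$. Choose $\psi_k\in\cK$ with $\|\psi_k\|_1=a$, $\|\psi_k\|_\infty\to0$ and $\Phi(\phi+\psi_k)\to\Phi_\phi(a)$. After passing to a subsequence, $p(\phi+\psi_k,\cdot)$ converges uniformly on $H$ to a function $q$. By Lemma~\ref{lemKac}, $q=\tilde q$ on $[-2,-1)$. At the point $h_1=h(\phi)+ab\in H$, however, instability gives
\[
q(h_1)>p(\phi,h(\phi))+\tfrac12ab^2\ge\tilde q(h_1).
\]
So $q$ is not analytic on $H$, and it has some distance $3\eps_n>0$ from $\cA_n$.

Choose $a'>0$ smaller than each of $a/2$, $\eps_n/\lam^2$ and $1-\|\phi\|_1-a$. By the definition of $\Phi_\phi$ and its convexity,
\[
\liminf_k\Phi_{\phi+\psi_k}(a')\ge\Phi_\phi(a+a')>\Phi_\phi(a)=\lim_k\Phi(\phi+\psi_k).
\]
For large $k$, therefore, $(\phi+\psi_k,a')$ is unstable and $p(\phi+\psi_k,\cdot)$ has distance at least $2\eps_n$ from $\cA_n$.

Starting from $(0,a_0)$, apply this step for $n=1,2,\dots$ to obtain unstable pairs $(\phi_n,a_n)$. The potentials $\phi_n$ increase to some $\phi\in\cK$, and $\|\phi-\phi_n\|_1\le2a_n\le2\eps_n/\lam^2$. By \eqref{eqLip}, $p(\phi,\cdot)$ is within $\eps_n$ of $p(\phi_n,\cdot)$ on $H$. Hence $p(\phi,\cdot)\notin\cA_n$ for every $n$, a contradiction.
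\end{proof}

\end{document}
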